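\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{claim}[1][Claim]
  {\par\smallskip\noindent\textsc{#1.}\ \itshape}{\par\smallskip}
\newenvironment{subproof}
  {\noindent\emph{Proof.}\ }{\hfill$\triangle$\par\smallskip}
\newenvironment{remark}[1][Remark]
  {\par\smallskip\noindent\emph{#1.}\ }{\par\smallskip}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\s}{\underline{s}}
\newcommand{\ad}{\underline{a}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title[Curves of Escaping Exponential Maps]
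 {Curves of Escaping Exponential Maps:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"orster, Rempe and Schleicher proved that the parameters $\kappa$ for
which the singular value of $z\mapsto\exp(z)+\kappa$ escapes form a set
whose path-connected components are curves to infinity. We give a short,
self-contained proof. It needs neither the global construction of
parameter rays, nor the Squeezing Lemma, nor the combinatorics of
hyperbolic components.
\end{abstract}

\maketitle

\section{Introduction}

Euler \cite{euler} asked when an infinite tower of powers with base
$e^{\lambda}$ converges; that is, when the sequence
\[ \lambda_0:=0,\qquad \lambda_{n+1}:=e^{\lambda\lambda_n} \]
has a limit. For real $\lambda$, the sequence tends to $\infty$ exactly
when $\lambda>1/e$. In the complex plane, this half-line is one of many
curves with the same property, as F\"orster, Rempe and Schleicher showed
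in \cite[Theorem 1.1]{frs}.

\begin{thm}\label{thm:main}
The set of $\lambda\in\C$ with $\lambda_n\to\infty$ has uncountably many
path-connected components. Each of them is the image of a continuous
injective map $\gamma:(0,\infty)\to\C$ or $\gamma:[0,\infty)\to\C$ such
that $\gamma(t)\to\infty$ as $t\to\infty$.
\end{thm}

The purpose of this article is to prove the theorem from scratch. As in
\cite{frs}, we put $\lambda=e^{\kappa}$ and study the maps
$\Ek(z):=e^z+\kappa$ and the set of \emph{escaping parameters}
\[ \I:=\{\kappa\in\C:\Ek^n(\kappa)\to\infty\}. \]
Each escaping parameter has an \emph{address} and a \emph{potential},
which record the direction and the speed of escape. If the potential is
the least one possible for the address, the parameter is an
\emph{endpoint}.

The original proof first classifies all escaping parameters by these data
and then identifies the path components. Apart from the description of the
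dynamical plane in \cite{sz}, it rests on the global construction of
parameter rays \cite{fs}, the Squeezing Lemma \cite{rs1}, the combinatorial
structure of parameter space \cite{rs2}, and the straight brushes of
\cite{rempe}. We use three local facts instead.
\begin{itemize}
\item The equation that prescribes address and potential has only simple
 roots (Propositions \ref{prop:transversal} and \ref{prop:local}). So its
 solutions form arcs, which can be continued towards higher potentials
 until they tend to $\infty$. For Theorem \ref{thm:main} it is irrelevant
 whether this happens at a finite potential. Hence no a priori bounds are
 needed.
\item A path in $\I$ cannot leave such an arc at a non-endpoint, since it
 would meet a parameter with bounded singular orbit
 (Proposition \ref{prop:nonendpoint}).
\item Near an endpoint, each entry of the address varies by at most one
 (Proposition \ref{prop:endpoint}). This follows from a short argument
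 inside a single dynamical plane.
\end{itemize}
Beyond textbook analysis and plane topology, nothing is quoted without
proof. The article \cite{frs} also shows that every possible combination
of address and potential belongs to exactly one parameter
\cite[Corollary 3.2]{frs}. That statement is not part of Theorem
\ref{thm:main}, and we neither use nor reprove it.

\smallskip\noindent
\textsc{Historical remarks.}
Curves of escaping parameters go back to Devaney, Goldberg and Hubbard
\cite{dgh}. Parameter rays at all addresses, without endpoints, were
constructed by F\"orster and Schleicher \cite{fs}; Bogdanov
\cite{bogdanov} later approached such parameters by an
infinite-dimensional Thurston iteration. We know of no proof of Theorem
\ref{thm:main} other than that in \cite{frs}.

Several of our tools are known, and are proved here for completeness.
Section \ref{sec:prelim} is a condensed form of Rempe's version
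\cite[Sections 3 and 4]{rempe} of the theory of Schleicher and Zimmer
\cite{sz}. Proposition \ref{prop:transversal} is an instance of Thurston's
contraction principle for quadratic differentials, as used by Tsujii
\cite{tsujii} and Levin \cite{levin}. For exponential maps the computation
is essentially that of Makienko and Sienra \cite{ms}; see also \cite{uz}.
Local continuation by Rouch\'e's theorem is used in \cite{fs}. Lemma
\ref{lem:trap} is the usual way of finding attracting cycles (compare
\cite{br}), and hyperbolic components serve as barriers in \cite{rs1}. The
contribution of this article lies in the purely local route to the theorem
and in the direct proofs of Section \ref{sec:accumulation}.

\section{Preliminaries}\label{sec:prelim}

We set $F(t):=e^t-1$ and write the singular orbit as
\[ z_n=z_n(\kappa):=\Ek^n(\kappa),\qquad x_n:=\re z_n,\qquad
   y_n:=\im z_n. \]
Since $|z_{n+1}-\kappa|=e^{x_n}$, we have $\kappa\in\I$ if and only if
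$x_n\to+\infty$. The map $\Ek:\C\to\C\setminus\{\kappa\}$ is a covering.
In particular, two lifts of a curve under an iterate of $\Ek$ coincide if
they agree at one point.

An \emph{address} is a sequence $\s=s_0s_1s_2\dots$ of integers, and
$\sigma\s:=s_1s_2\dots$ is its shift. Given $\s$ and a number $t\ge0$,
define
\begin{equation}\label{eq:model}
 t_0:=t,\qquad t_{n+1}:=F(t_n)-2\pi|s_{n+1}|.
\end{equation}
(We use the notation $u_n$, $v_n$ in the same way.) This recursion can be
run backwards from any nonnegative value, and then yields nonnegative
values. Call $t$ \emph{admissible} for $\s$ if all $t_n$ are nonnegative,
and let $X_{\s}$ be the set of admissible $t$ with $t_n\to\infty$. If $t$
is admissible and $u>t$, then
\begin{equation}\label{eq:expansion}
 u_n-t_n\ge F^n(u-t),
\end{equation}
because $F(u_n)-F(t_n)=e^{t_n}F(u_n-t_n)$. The right-hand side tends to
$\infty$ faster than $n$. So, if admissible numbers exist, there is a
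least one, $\tau=\tau(\s)$, and $X_{\s}$ is either $[\tau,\infty)$ or
$(\tau,\infty)$. In the first case, $\s$ is called \emph{fast}.

\begin{lem}[Fast addresses]\label{lem:fast}
If $\ad$ is fast and $d:=\sup_n|s_n-a_n|<\infty$, then $\s$ is fast. In
particular, fast addresses are unbounded.
\end{lem}
\begin{proof}
Choose $C>0$ with $F(C)\ge C+2\pi d$. If $t$ is admissible for $\s$ and
$v\ge t_n+C$, then $F(v)-2\pi|a_{n+1}|\ge t_{n+1}+C$. So the solution of
the recursion for $\ad$ that takes the value $t_n+C$ at time $n$ is
nonnegative at all times, and hence $\tau_n(\ad)\le t_n+C$. With the roles
of $\s$ and $\ad$ exchanged, this argument shows that $\s$ does have
admissible numbers. Thus $\tau_n(\s)\ge\tau_n(\ad)-C\to\infty$. For the
last statement, note that $000\dots$ is not fast.
\end{proof}

Orbits far to the right follow the model (\ref{eq:model}). To make this
precise, put
\[ Q(\kappa):=\log(10|\kappa|+50),\qquad
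   B(v,m):=\{z:|\re z-v|\le1,\ |\im z-2\pi m|\le\pi\}. \]

\begin{lem}[Ray tails]\label{lem:tails}\
\begin{enumerate}
\item If $t_n\ge Q(\kappa)$ for all $n\ge0$, then there is exactly one
 point $g_{\s}^{\kappa}(t)$ whose $n$-th iterate lies in $B(t_n,s_n)$ for
 all $n\geq0$. The iterates lie in the interiors of these rectangles. The
 point depends continuously on $(\kappa,t)$ and holomorphically on
 $\kappa$, and $\im g_{\s}^{\kappa}(t)\to2\pi s_0$ as $t\to\infty$.
\item If $\re\Ek^n(z)\ge Q(\kappa)+1$ and $|\im\Ek^n(z)-2\pi s_n|\le\pi$
 for all $n\geq0$, then $z=g_{\s}^{\kappa}(t)$ for some $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\ge0$, $z\in B(v,m)$ and $M:=1+v+2\pi|m|$. Then
\[ M/\sqrt2-(|\kappa|+5)\le|z-\kappa|\le M+(|\kappa|+5). \]
So, if one of $M$ and $|z-\kappa|$ is at least
$e^{Q(\kappa)}=10(|\kappa|+5)$, then
\begin{equation}\label{eq:ratio}
 \bigl|\log|z-\kappa|-\log M\bigr|\le\log2<1.
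\end{equation}

(a) For $z\in B(t_{n+1},s_{n+1})$ we have $M=e^{t_n}$. So
(\ref{eq:ratio}) holds, $|z-\kappa|\ge5|\kappa|+25$, and
$z-\kappa\notin(-\infty,0]$. Therefore
$L_n(z):=\Log(z-\kappa)+2\pi is_n$ maps this rectangle into the interior
of $B(t_n,s_n)$, with $|L_n'|\le1/25$. Moreover, $L_n(z)$ is the only
preimage of $z$ in $B(t_n,s_n)$. Hence the required point exists, is
unique, and is the uniform limit of
$L_0\circ\dots\circ L_{n-1}(t_n+2\pi is_n)$. As $t\to\infty$, its image
lies in $B(t_1,s_1)$ with $t_1\to\infty$, which gives the limit of the
imaginary part.

(b) Let $I_n$ be the closed interval of radius $1$ around $\re\Ek^n(z)$.
For $v\in I_{n+1}$, apply (\ref{eq:ratio}) to
$\Ek^{n+1}(z)\in B(v,s_{n+1})$. It shows that the backward step
$v\mapsto\log(1+v+2\pi|s_{n+1}|)$ maps $I_{n+1}$ into $I_n$. By
compactness, there is $t$ with $t_n\in I_n$ for all $n$, and
$z=g_{\s}^{\kappa}(t)$ by (a).
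\end{proof}

Let $t\in X_{\s}$. A \emph{leg of type $(\s,t)$} for $\Ek$ is a continuous
curve $\gamma:[t,\infty)\to\C$ such that
\begin{equation}\label{eq:leg}
 \Ek^n(\gamma(u))=g^{\kappa}_{\sigma^n\s}(u_n)
 \quad\text{whenever the right-hand side is defined.}
\end{equation}
(Legs are terminal pieces of dynamic rays.) The right-hand side is defined
for all $u\geq t$ when $n$ is large, and for all $n$ when $u$ is large. By
uniqueness of lifts, it suffices to check (\ref{eq:leg}) in these two
ranges, and there is at most one leg of each type. We say that the point
$\gamma(t)$ has \emph{type} $(\s,t)$, \emph{address} $\s$ and
\emph{potential} $t$. Then $\gamma(u)$ has type $(\s,u)$ for all $u\ge t$.

Along $\gamma$, real parts tend to $+\infty$ and imaginary parts to
$2\pi s_0$; we call $s_0$ the \emph{height} of $\gamma$. Up to
parametrization, $\Ek^n\circ\gamma$ is a leg of type $(\sigma^n\s,t_n)$.
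Conversely, if a leg omits $\kappa$, then its lifts under $\Ek$ are legs,
one of each height. Indeed, at large potentials they are its images under
the maps $\Log(z-\kappa)+2\pi im$, $m\in\Z$.

\begin{lem}[Legs]\label{lem:legs}\
\begin{enumerate}
\item A point has at most one type. In particular, legs are injective, and
 legs with different addresses are disjoint.
\item If $\kappa\in\I$, then the singular value $\kappa$ has a type.
\item Suppose that $E_{\kappa_0}$ has a leg of type $(\s,t)$. Then there
 are a disk $V$ around $\kappa_0$ and a half-line $J=[t',\infty)$, which
 is a neighborhood of $t$ in $X_{\s}$, such that each $\Ek$ with
 $\kappa\in V$ has a leg $\gamma^{\kappa}:J\to\C$ with address $\s$. The
 point $\gamma^{\kappa}(u)$ is continuous in $(\kappa,u)$ and holomorphic
 in $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let legs of types $(\s,t)$ and $(\s',t')$ start at the same point. By
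Lemma \ref{lem:tails}(a), there is $N$ such that $s_n=s_n'$ and
$|t_n-t_n'|<2$ for $n\ge N$. So $t_N=t_N'$ by (\ref{eq:expansion}). Thus
the two legs are lifts of the same curve under $\Ek^N$, and they coincide
up to parametrization. Comparing the heights of their forward images gives
$\s=\s'$, and hence $t=t'$.

(b) By Lemma \ref{lem:tails}(b), $z_n$ has a type for all large $n$.
Suppose that $z_n$ has a type, where $n\ge1$, and denote the potential of
$z_k$ by $t_k$ for $k\ge n$. If $\kappa$ were on the leg starting at
$z_n$, then $z_k$ would have potential at least $t_{n+k}$. So
$t_k\ge t_{n+k}$ for all $k\ge n$, contrary to $t_k\to\infty$. Hence this
leg omits $\kappa$, and it lifts to a leg starting at $z_{n-1}$.

(c) Start with any such $V$ and $J$, and choose $n$ such that
$g^{\kappa}_{\sigma^n\s}(u_n)$ is defined on $V\times J$. We lift this
family of curves $n$ times, at the heights $s_{n-1},\dots,s_0$. Before
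each step, the curves tend to $\infty$ uniformly in $\kappa$. For
$\kappa=\kappa_0$ and $u\ge t$, the curve is a forward image of the given
leg, so it omits $\kappa_0$. After shrinking $V$ and $J$, the curve for
each $\kappa\in V$ omits $\kappa$. The lift is then given by a continuous
logarithm on $V\times J$.
\end{proof}

The \emph{type} of a parameter $\kappa\in\I$ is the type of its singular
value. We call $\kappa$ an \emph{endpoint} if this type has the form
$(\s,\tau(\s))$; the address $\s$ is then fast.

\section{Local Structure of Escaping Parameters}

We first prove the transversality statement that will allow us to solve
for the parameter in terms of the potential.

\begin{prop}[Transversality]\label{prop:transversal}
Let $\kappa\in\I$ and $c_n:=1/(\Ek^n)'(\kappa)$. Then $\sum_{n\ge0}c_n$
converges absolutely, and its sum is not zero.
\end{prop}
\begin{proof}
The idea is that a vanishing sum would yield an integrable quadratic
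differential that is invariant under push-forward by $\Ek$.

Put $b_n:=z_n-\kappa$, so that $b_0=0$, $b_{n+1}=e^{z_n}$ and
$c_{n+1}b_{n+1}=c_n$. Since $b_n\to\infty$, the series $\sum|c_n|$ and
$\sum|c_nb_n|$ converge. As $|x_n|\le|b_n|+|\kappa|$, so does
\begin{equation}\label{eq:logsum}
 \sum_{n\ge1}|c_nb_n|\,\bigl|\log|b_n|\bigr|=\sum_{n\ge0}|c_nx_n|.
\end{equation}
Suppose that $\sum c_n=0$; then also $\sum c_nb_n=0$. The function
\[ q(z):=\sum_{n\ge0}\frac{c_n}{z-z_n} \]
is meromorphic in $\C$. Its poles are simple and are exactly the points
$z_n$, which are distinct. The two vanishing sums give
\begin{equation}\label{eq:q}
 q(\kappa+w)=\sum_{n\ge1}\frac{c_nb_n}{w(w-b_n)}
            =\sum_{n\ge1}\frac{c_nb_n^2}{w^2(w-b_n)}.
\end{equation}

\begin{claim}[Claim 1]
The function $q$ is integrable over $\C$.
\end{claim}
\begin{subproof}
It is locally integrable. For $|b|\ge2$, the substitution $w=b\zeta$ gives
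\[ \int_{|w|>1}\frac{|b|^2\,dA(w)}{|w|^2|w-b|}
   =|b|\int_{|\zeta|>1/|b|}\frac{dA(\zeta)}{|\zeta|^2|\zeta-1|}
   =O(|b|\log|b|), \]
and the left-hand side is also finite for $|b|<2$. Now use (\ref{eq:q})
and (\ref{eq:logsum}).
\end{subproof}

\begin{claim}[Claim 2]
If $\re z\ne x_n$ for all $n$, then
$\sum_{k\in\Z}q(z+2\pi ik)=e^{2z}q(\Ek(z))$.
\end{claim}
\begin{subproof}
Insert the first series of (\ref{eq:q}) on the left. The resulting double
series converges absolutely by the Cauchy--Schwarz inequality, since
$\sum_k|z+2\pi ik-z_n|^{-2}$ is bounded in $n$. By the partial fraction
expansion of $\coth$,
\[ \sum_{k\in\Z}\Bigl(\frac1{z+2\pi ik-z_n}-\frac1{z+2\pi ik-z_0}\Bigr)
   =\frac{b_{n+1}}{e^z-b_{n+1}}-\frac{b_1}{e^z-b_1}. \]
Multiply by $c_n$ and sum over $n\ge0$. The last terms cancel, leaving
$\sum_{n\ge1}c_nb_n^2/(e^z-b_n)$. This equals $e^{2z}q(\kappa+e^z)$ by
(\ref{eq:q}).
\end{subproof}

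The map $\Ek$ takes the strip $\Sigma:=\{|\im z|<\pi\}$ conformally onto a
slit plane. Hence
\[ \int_{\C}|q|=\int_{\Sigma}|e^{2z}q(\Ek(z))|
   =\int_{\Sigma}\Bigl|\sum_kq(z+2\pi ik)\Bigr|
   \le\int_{\Sigma}\sum_k|q(z+2\pi ik)|=\int_{\C}|q|. \]
So equality holds in the triangle inequality almost everywhere. The
meromorphic function $q(z+2\pi i)/q(z)$ is therefore real on $\Sigma$, and
hence is a nonzero constant. Thus every point $\kappa+2\pi ik$ is a pole
of $q$, which contradicts $x_n\to+\infty$.
\end{proof}

\begin{prop}[Local structure]\label{prop:local}
Let $\kappa_0\in\I$ have type $(\s,t)$.
\begin{enumerate}
\item There are a neighborhood $V$ of $\kappa_0$ and a neighborhood $J$ of
 $t$ in $X_{\s}$ such that, for each $u\in J$, exactly one parameter in
 $V$ has type $(\s,u)$. This parameter depends continuously on $u$.
\item Suppose that $\kappa^j\to\kappa_0$ in $\I$ and that, for some $N$,
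 \begin{equation}\label{eq:uniform}
  x_n(\kappa^j)\ge Q(\kappa^j)+1\quad\text{and}\quad
  |y_n(\kappa^j)-2\pi s_n|\le\pi\qquad\text{for all $j$ and all $n\ge N$.}
 \end{equation}
 Then, for large $j$, the parameter $\kappa^j$ has type $(\s,t^j)$, where
 $t^j\to t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma^{\kappa}$ be as in Lemma \ref{lem:legs}(c). For $(\kappa,u)$
near $(\kappa_0,t)$, the parameter $\kappa$ has type $(\s,u)$ if and only
if $\kappa=\gamma^{\kappa}(u)$.

(a) Put $\zeta_n(\kappa):=\Ek^n(\gamma^{\kappa}(t))$, and let $\zeta_n'$
be its derivative at $\kappa_0$. For all large $n$, the function $\zeta_n$
maps a fixed disk around $\kappa_0$ into $B(t_n,s_n)$. So the sequence
$(\zeta_n')$ is bounded by Cauchy's estimate. From
$\zeta_{n+1}'=e^{z_n(\kappa_0)}\zeta_n'+1$ we obtain
$c_{n+1}\zeta_{n+1}'=c_n\zeta_n'+c_{n+1}$, and summation gives
\[ 1-\zeta_0'=\sum_{n\ge0}c_n\ne0. \]
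Thus $\kappa_0$ is a simple zero of $\kappa-\gamma^{\kappa}(t)$, and (a)
follows from Rouch\'e's theorem.

(b) By Lemma \ref{lem:tails}(b) and the backward recursion, there are
$t^j\in X_{\s}$ with $z_N(\kappa^j)=g^{\kappa^j}_{\sigma^N\s}(t^j_N)$. Fix
a large $n$. Then $|t^j_n-x_n(\kappa^j)|\le1$ and
$|t_n-x_n(\kappa_0)|\le1$, so (\ref{eq:expansion}) gives
$F^n(|t^j-t|)\le3$ for large $j$. As $n$ was arbitrary, $t^j\to t$.

Now both $\kappa^j$ and $\gamma^{\kappa^j}(t^j)$ tend to $\kappa_0$, and
they have the same image under $E_{\kappa^j}^N$. Since
$(E_{\kappa_0}^N)'(\kappa_0)\ne0$, these maps are injective on a fixed
disk around $\kappa_0$ for large $j$. Hence
$\kappa^j=\gamma^{\kappa^j}(t^j)$.
\end{proof}

Consider continuous maps $G:J\to\I$, where $J$ is a relatively open
interval in $X_{\s}$ and $G(u)$ has type $(\s,u)$ for all $u\in J$. We call
a maximal such map, and also its image, a \emph{parameter ray}. Note that
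a ray may contain an endpoint, and that we do not require $J=X_{\s}$.

\begin{cor}[Parameter rays]\label{cor:rays}
Every escaping parameter lies on exactly one parameter ray $G:J\to\I$, and
$G$ is injective. If $u^j\in J$ and
$u^j\to v\in(X_{\s}\cup\{\infty\})\setminus J$, then $G(u^j)\to\infty$. In
particular, $G(u)\to\infty$ as $u\to\sup J$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:local}(a), some map as above passes through each
$\kappa\in\I$. Two such maps through $\kappa$ agree on a nonempty, open
and closed subset of the intersection of their domains, hence on all of
it. So their union is the unique ray through $\kappa$. Rays are injective
because types are unique.

Suppose that, along a subsequence, $\kappa^j:=G(u^j)$ tends to
$\kappa_0\in\C$. If $v=\infty$, then $\kappa^j\in B(u^j,s_0)$ for large
$j$ by (\ref{eq:leg}), which is absurd. So $v\in X_{\s}$, and all $u^j$
are bounded below by a single element of $X_{\s}$. Hence there is $N$ such
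that $u^j_n\ge Q(\kappa^j)+2$, and thus $z_n(\kappa^j)\in B(u^j_n,s_n)$,
for all $j$ and all $n\ge N$. In the limit,
$z_n(\kappa_0)\in B(v_n,s_n)$. So $\kappa_0\in\I$, and its address agrees
with $\s$ from some entry on. Thus Proposition \ref{prop:local}(b) applies
to $\kappa_0$, and shows that its type is $(\s,v)$. By part (a), the ray
through $\kappa_0$ contains $\kappa^j$ for large $j$. This ray is
therefore $G$, and $v\in J$, a contradiction.
\end{proof}

\section{Accumulation at Escaping Parameters}\label{sec:accumulation}

It remains to show that a path in $\I$ cannot pass from one ray to
another. Non-endpoints and endpoints need different arguments. For the
former, the obstacle is provided by the following lemma.

\begin{lem}[Trapped orbits]\label{lem:trap}
Let $M\ge0$. If $x_k\le M$ for all $k<n$ and $x_n\le-n(M+1)-1$, then
$\kappa\notin\I$.
\end{lem}
\begin{proof}
Let $D$ be the closed disk of radius $r:=e^{-n(M+1)}$ around $\kappa$. For
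$k<n$, we have $|\Ek'|\le e^{M+1}$ within distance $1$ of $z_k$.
Inductively, $\Ek^k(D)$ lies within distance $re^{k(M+1)}\le1$ of $z_k$
for $k\le n$. So $|\Ek^{n+1}(z)-\kappa|\le e^{x_n+1}\le r$ on $D$; that
is, $\Ek^{n+1}(D)\subset D$.
\end{proof}

\begin{prop}[Paths through non-endpoints]\label{prop:nonendpoint}
Let $\alpha:[0,1]\to\I$ be continuous, and suppose that
$\kappa_0=\alpha(\theta_0)$ is not an endpoint. Then $\alpha(\theta)$ lies
on the parameter ray through $\kappa_0$ for all $\theta$ near $\theta_0$,
and its potential is continuous at $\theta_0$.
\end{prop}
\begin{proof}
We show that, along $\alpha$, the singular orbit cannot leave the strips
prescribed by $\kappa_0$. Let $(\s,t)$ be the type of $\kappa_0$, and
choose $u\in X_{\s}$ with $u<t$. Put $K:=\max|\alpha|$ and $R:=K+10$, so
that $R\ge Q+1$ along $\alpha$. Consider the condition
\begin{equation}\tag{$*_n$}
 x_n>\max\{u_n+1,\ R,\ n,\ x_0,\dots,x_{n-1}\}.
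\end{equation}
For large $n$, we have $z_n(\kappa_0)\in B(t_n,s_n)$ with $t_n\ge1$, and
so $x_n(\kappa_0)\ge u_n+F^n(t-u)-1$. Hence $\kappa_0$ satisfies $(*_N)$
for some $N$ in this range. Let $A$ be an interval neighborhood of
$\theta_0$ on which $(*_N)$ holds; here $x_n$ and $y_n$ are evaluated at
$\alpha(\theta)$.

\begin{claim}
If $n\ge N$ and $(*_n)$ holds on $A$, then $(*_{n+1})$ and
$|y_{n+1}-2\pi s_{n+1}|<\pi$ hold on $A$.
\end{claim}
\begin{subproof}
Let $A'$ be the closed subset of $A$ on which $x_{n+1}\ge0$ and
$|y_{n+1}-2\pi s_{n+1}|\le\pi$. It contains $\theta_0$. By $(*_n)$, we
have $\frac12e^{x_n}>e^{u_n}=1+u_{n+1}+2\pi|s_{n+1}|$. Since
$|z_{n+1}-\kappa|=e^{x_n}$ and $x_n>R$, it follows that
\[ x_{n+1}\ge e^{x_n}-2\pi|s_{n+1}|-\pi-K
   >\tfrac12e^{x_n}+u_{n+1}+1-\pi-K>x_n+u_{n+1}+1 \]
on $A'$. This implies $(*_{n+1})$ on $A'$.

Suppose that $|y_{n+1}-2\pi s_{n+1}|=\pi$ at some point of $A'$. There,
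$M:=x_{n+1}$ exceeds $R$, $n+1$ and all earlier $x_k$, and
\[ x_{n+2}\le K-e^M\le-(M+1)^2-1\le-(n+2)(M+1)-1. \]
This contradicts Lemma \ref{lem:trap}. So both inequalities defining $A'$
are strict on $A'$. Hence $A'$ is also open in $A$, and $A'=A$.
\end{subproof}

By the Claim, (\ref{eq:uniform}) holds for $\kappa^j=\alpha(\theta^j)$
whenever $\theta^j\to\theta_0$ in $A$. The proposition now follows from
Proposition \ref{prop:local}.
\end{proof}

Endpoints may escape too slowly for this argument. Instead, we use the
fact that their addresses are unbounded.

\begin{prop}[Addresses near an unbounded address]\label{prop:endpoint}
Let $\kappa_0\in\I$ have an unbounded address $\ad$, and let $j\ge0$. Then
the address $\s$ of every $\kappa\in\I$ sufficiently close to $\kappa_0$
satisfies $|s_j-a_j|\le1$.
\end{prop}
\begin{remark}
This takes the place of \cite[Corollary A.2]{rs2}, which is derived from
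the global structure of parameter space. The strips below imitate the
partition that is commonly used to define kneading sequences.
\end{remark}
\begin{proof}
We cut the dynamical plane of $\Ek$ along a curve $\beta$ obtained by
perturbing the leg of $\kappa_0$. Then we show that the first few images
of the leg of $\kappa$ avoid this cut.

Fix $M>j$ with $|a_M|>2+\max_{k\le j}|a_k|$. Let $(\ad,t)$ be the type of
$\kappa_0$. For $\kappa\in\I$ near $\kappa_0$, let $\delta^{\kappa}$ be
the leg of $\Ek$ of type $(\ad,t)$, given by Lemma \ref{lem:legs}(c), and
let $\ell$ be the straight segment from $\kappa$ to $\delta^{\kappa}(t)$.
Let $\beta$ be the arc from $\kappa$ to $\infty$ that follows $\ell$ until
it first meets $\delta^{\kappa}$, and then follows $\delta^{\kappa}$.

\begin{claim}[Claim 1]
If $\kappa$ is close enough to $\kappa_0$, then
$\Ek^k(\beta)\cap\beta=\emptyset$ for $1\le k\le M+1$.
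\end{claim}
\begin{subproof}
Since $\ad$ is not periodic, the legs $\delta^{\kappa}$ and
$\Ek^k(\delta^{\kappa})$ are disjoint. They vary continuously with
$\kappa$ and tend to $\infty$ uniformly. As $\kappa\to\kappa_0$, the sets
$\ell$ and $\Ek^k(\ell)$ shrink to the starting points of the disjoint
closed sets $\delta^{\kappa_0}$ and $E_{\kappa_0}^k(\delta^{\kappa_0})$,
respectively. So $\ell\cup\delta^{\kappa}$ is disjoint from its $k$-th
image for $\kappa$ near $\kappa_0$.
\end{subproof}

Fix such a $\kappa$. The set $\Ek^{-1}(\beta)$ consists of disjoint curves
$\beta_m=\beta_0+2\pi im$, $m\in\Z$, along which real parts run from
$-\infty$ to $+\infty$, with $\beta_m$ asymptotic to $\{\im z=2\pi m\}$ on
the right. Let $S_m$ be the open strip between $\beta_m$ and
$\beta_{m+1}$. A connected set whose image avoids $\beta$ lies in a single
strip, and a leg contained in $S_m$ has height $m$ or $m+1$.

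By Claim 1, for $0\le k\le M$ there is $m_k$ with
\[ \Ek^k(\beta)\subset S_{m_k}\qquad\text{and}\qquad
   a_k\in\{m_k,m_k+1\}. \]
Let $p$ be the first index in $\{0,\dots,M\}$ at which $|m_k|$ is maximal.
Then $m_k\ne m_p$ for all $k<p$, and $p>j$ by the choice of $M$.

Let $\gamma$ be the leg starting at $\kappa$, which has address $\s$, and
put $\gamma_n:=\Ek^n(\gamma)$. Call $n\ge0$ a \emph{hit} if $\gamma_n$
meets $\beta$. There are only finitely many hits. Indeed, for large $n$,
the leg $\gamma_n$ lies far to the right of $\ell$. It can meet
$\delta^{\kappa}$ only if $\sigma^n\s=\ad$, and this holds for at most one
$n$ because $\ad$ is not periodic.

\begin{claim}[Claim 2]
Any two distinct hits differ by more than $p$.
\end{claim}
\begin{subproof}
Otherwise choose hits $n<n'\le n+p$ with $n$ maximal. Then there is no hit
in $(n',n'+p]$. In particular, $n+p+1$ is not a hit, so $\gamma_{n+p}$
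lies in a single strip. Since $n$ is a hit, $\gamma_{n+p}$ meets
$\Ek^p(\beta)$. Since $n'$ is a hit, it also meets $\Ek^k(\beta)$, where
$k:=n+p-n'<p$. Thus $m_k=m_p$, a contradiction.
\end{subproof}

Now $0$ is a hit, because $\kappa\in\gamma\cap\beta$. So $j+1\le p$ is not
a hit, and $\gamma_j$ lies in a single strip. This strip is $S_{m_j}$,
since $z_j(\kappa)\in\gamma_j\cap\Ek^j(\beta)$. Hence both $s_j$ and $a_j$
belong to $\{m_j,m_j+1\}$.
\end{proof}

\section{Path Components of the Set of Escaping Parameters}

\begin{thm}\label{thm:components}
The path-connected components of $\I$ are the parameter rays.
\end{thm}
\begin{proof}
The rays are path-connected and partition $\I$. Distinct points of a path
component are joined by an arc, so it suffices to show that every
injective path $\alpha:[0,1]\to\I$ lies on a single ray. Let $U$ be the
set of $\theta$ for which $\alpha(\theta)$ is not an endpoint. By
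Proposition \ref{prop:nonendpoint}, $U$ is open in $[0,1]$.

\begin{claim}[Claim 1]
$U$ is dense in $[0,1]$.
\end{claim}
\begin{subproof}
Suppose that some nondegenerate closed interval is disjoint from $U$. It
is covered by the closed sets
$\{\theta:x_n\ge Q+1\text{ for all }n\ge N\}$, $N\ge0$. By Baire's
theorem, one of them contains a nondegenerate subinterval $A$. On $A$, no
$y_n$ with $n\ge N$ can be an odd multiple of $\pi$, since this would give
$x_{n+1}\le|\kappa|-e^{x_n}<0$. So each such $y_n$ stays between two
consecutive odd multiples of $\pi$.

Take $\theta^j\to\theta_0$ in $A$ with $\theta^j\ne\theta_0$. Then
$\kappa^j:=\alpha(\theta^j)$ and $\kappa_0:=\alpha(\theta_0)$ satisfy
(\ref{eq:uniform}), after increasing $N$. So $\kappa^j$ has the same
address as $\kappa_0$ for large $j$. As both are endpoints, they have the
same type. By Proposition \ref{prop:local}(a), $\kappa^j=\kappa_0$ for
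large $j$, contrary to the injectivity of $\alpha$.
\end{subproof}

\begin{claim}[Claim 2]
Each component $W$ of $U$ contains $0$ or $1$, and $\alpha(\overline W)$
lies on a single ray.
\end{claim}
\begin{subproof}
By Proposition \ref{prop:nonendpoint}, $\alpha=G\circ\phi$ on $W$, for one
ray $G:J\to\I$ and a continuous function $\phi:W\to J$. This function is
injective, and hence monotone. Let $\s$ be the address of $G$.

Let $\theta_0\in\overline W\setminus W$. Then $\alpha(\theta_0)$ is an
endpoint, so its address $\ad$ is fast and hence unbounded. Proposition
\ref{prop:endpoint} gives $|s_j-a_j|\le1$ for all $j$. By Lemma
\ref{lem:fast}, $\s$ is fast; that is, $X_{\s}$ is closed. Thus
$\phi(\theta)$ has a limit $v\in X_{\s}\cup\{\infty\}$ as
$\theta\to\theta_0$. Since $\alpha$ is bounded, Corollary \ref{cor:rays}
shows that $v\in J$. So $\alpha(\theta_0)=G(v)$, and $v=\tau(\s)$ because
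this parameter is an endpoint.

As $\alpha$ is injective, there is at most one such $\theta_0$. Hence $W$
contains $0$ or $1$.
\end{subproof}

By the two claims, $[0,1]$ is the union of at most two closed intervals,
each of which is mapped into a ray. If there are two, they intersect, so
the rays are the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda=e^{\kappa}$, induction gives
$z_n(\kappa)=\kappa+\lambda\lambda_n$. So $\lambda_n\to\infty$ if and only
if $\kappa\in\I$. If $\lambda\le0$, then $0\le\lambda_n\le1$ for all $n$;
if $|\lambda|\le1/e$, then $|\lambda_n|\le e$ for all $n$. Hence $\I$ does
not meet the boundary of $\Sigma=\{|\im\kappa|<\pi\}$, and $\re\kappa>-1$
on $\I$. Moreover, $\exp$ maps $\I\cap\Sigma$ homeomorphically onto
$\{\lambda:\lambda_n\to\infty\}$.

By Theorem \ref{thm:components}, the path components of the latter set are
the curves $\exp\circ\,G$, where $G:J\to\I$ is a parameter ray in
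$\Sigma$. These curves are injective. The interval $J$ is the image of
$(0,\infty)$ or $[0,\infty)$ under an increasing homeomorphism. As
$u\to\sup J$, we have $G(u)\to\infty$ by Corollary \ref{cor:rays}. Hence
$\re G(u)\to+\infty$ and $e^{G(u)}\to\infty$.

Finally, let $\s$ be any sequence of zeros and ones with $s_0=0$, and let
$t:=10$. Then $t_n\to\infty$, and $t_n\ge10>Q(\kappa)$ for all $n$ and all
$\kappa\in B(10,0)$. So $\kappa\mapsto g_{\s}^{\kappa}(10)$ maps this
rectangle continuously into its interior. By Brouwer's theorem it has a
fixed point, which is a parameter in $\Sigma$ of type $(\s,10)$. Different
addresses give different rays, so there are uncountably many components.
\end{proof}

\begin{thebibliography}{DGH}

\bibitem[BR]{br} I.~N. Baker and P.~J. Rippon,
\emph{Iteration of exponential functions},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 49--77.

\bibitem[B]{bogdanov} K. Bogdanov,
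\emph{Infinite-dimensional Thurston theory and transcendental dynamics I:
infinite-legged spiders}, arXiv:2102.00300.

\bibitem[DGH]{dgh} R.~L. Devaney, L.~R. Goldberg and J.~H. Hubbard,
\emph{A dynamical approximation to the exponential map by polynomials},
preprint, MSRI Berkeley, 1986.

\bibitem[E]{euler} L. Euler,
\emph{De formulis exponentialibus replicatis},
Acta Acad. Sci. Petropolitanae \textbf{1} (1778), 38--60.

\bibitem[FRS]{frs} M. F\"orster, L. Rempe and D. Schleicher,
\emph{Classification of escaping exponential maps},
Proc. Amer. Math. Soc. \textbf{136} (2008), 651--663; arXiv:math/0311427.

\bibitem[FS]{fs} M. F\"orster and D. Schleicher,
\emph{Parameter rays in the space of exponential maps},
Ergodic Theory Dynam. Systems \textbf{29} (2009), 515--544;
arXiv:math/0505097.

\bibitem[L]{levin} G. Levin,
\emph{On an analytic approach to the Fatou conjecture},
Fund. Math. \textbf{171} (2002), 177--196.

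\bibitem[MS]{ms} P. Makienko and G. Sienra,
\emph{Poincar\'e series and instability of exponential maps},
arXiv:math/0506143.

\bibitem[R]{rempe} L. Rempe,
\emph{Topological dynamics of exponential maps on their escaping sets},
Ergodic Theory Dynam. Systems \textbf{26} (2006), 1939--1975;
arXiv:math/0309107.

\bibitem[RS1]{rs1} L. Rempe and D. Schleicher,
\emph{Bifurcations in the space of exponential maps},
Invent. Math. \textbf{175} (2009), 103--135; arXiv:math/0311480.

\bibitem[RS2]{rs2} L. Rempe and D. Schleicher,
\emph{Combinatorics of bifurcations in exponential parameter space},
in: Transcendental dynamics and complex analysis, London Math. Soc.
Lecture Note Ser. \textbf{348}, 2008; arXiv:math/0408011.

\bibitem[SZ]{sz} D. Schleicher and J. Zimmer,
\emph{Escaping points of exponential maps},
J. London Math. Soc. (2) \textbf{67} (2003), 380--400.

\bibitem[T]{tsujii} M. Tsujii,
\emph{A simple proof for monotonicity of entropy in the quadratic family},
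Ergodic Theory Dynam. Systems \textbf{20} (2000), 925--933.

\bibitem[UZ]{uz} M. Urba\'nski and A. Zdunik,
\emph{Instability of exponential Collet--Eckmann maps},
Israel J. Math. \textbf{161} (2007), 347--371.

\end{thebibliography}

\end{document}
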